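\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\cc}{\mathbf c}
\newcommand{\hh}{\mathfrak h}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ubc}{Uniform Boundedness Conjecture}
\numberwithin{equation}{section}

\title{A logarithmic bound for preperiodic points of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ lie in a number field $K$ of bounded degree, and let $s$ be the number of places at which $c$ is not integral. Benedetto showed that $z^2+c$ has $O(s\log s)$ preperiodic points in $K$. We prove that it has at most $(2+\varepsilon)\log_2 s+O(1)$, unless the height of $c$ is essentially the least that $s$ allows. Over $\Q$, an exception must have denominator less than $s^{(2+\varepsilon)s}$, while the denominator is at least $s^{(2-o(1))s}$ as soon as there is one finite rational preperiodic point. Under a weaker hypothesis we show that every cycle has length at most $\log_2s+O(\log\log s)$. No unproved conjecture is used.
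\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}\label{background}
Let $K$ be a number field. Every quadratic polynomial over $K$ is conjugate to exactly one map $f_c(z)=z^2+c$ with $c\in K$. A point is \emph{preperiodic} for $f_c$ if its forward orbit is finite, and we write $\PrePer(f_c,K)$ for the set of preperiodic points in $\P^1(K)$. This set is finite by a theorem of Northcott. The main open question about it is the following case of a conjecture from \cite{MS}.

\begin{ubc}[Morton--Silverman]
The size of $\PrePer(f_c,K)$ is bounded in terms of $[K:\Q]$ alone.
\end{ubc}

Poonen \cite{Po} predicted the bound $9$ over $\Q$, and the work of Doyle, Faber and Krumm \cite{DFK} points to the bound $15$ over quadratic fields. Both predictions rest on the absence of long cycles, which is unproved even over $\Q$ (see \cite{FPS}). Looper \cite{Lo} deduced uniform boundedness from a higher-dimensional form of the $abc$ conjecture, and there are unconditional results over function fields \cite{DP,JX}. Zhang \cite{Zh} recently proved uniform boundedness over each number field for $z^d+c$ with $d\ge4$. His descent extracts $(d-1)$-st roots, and so does not apply when $d=2$.

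For quadratic polynomials, the unconditional bounds depend on the places at which $c$ is not integral. Call and Goldstine \cite{CG} gave a bound exponential in the number of these places. To our knowledge, the best published bound is the following.

\begin{thm}[Benedetto \cite{Be}]\label{benedetto}
If $[K:\Q]\le n$ and $c\in K$ is integral outside a set of $s$ places containing the archimedean ones, then $\#\PrePer(f_c,K)\le C(n)\,s\log(2s)$.
\end{thm}

There is a natural scale far below this one. A graph of $2m$ preperiodic points is parametrized by a curve with roughly $2^m$ cusps, and a rational point of the curve can approach only one cusp at each bad place. Once $m$ is well above $\log_2s$, most cusps are never approached. This suggests two questions.
\begin{enumerate}
\item Is $\#\PrePer(f_c,K)$ at most about $2\log_2s$?
\item Is the length of every $K$-rational cycle at most about $\log_2s$?
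\end{enumerate}
We answer both affirmatively, except for parameters of almost minimal height.

\subsection{Outline of the paper}
At a bad place, a preperiodic point is a value of a Laurent series with integer coefficients. These series continue to the whole exterior of the Mandelbrot set, and we study them in \S\ref{branches}. In \S\ref{auxiliary} we construct a polynomial with coefficients $0,\pm1$ that vanishes to high order along the series that occur. We also show that any further vanishing at the given point forces further vanishing along the series.

It remains to prove that this polynomial vanishes on the whole preperiodic curve through the point. In \S\ref{tangents} we blow up the point repeatedly. At each stage the leading form of the polynomial has a linear factor of such small height that it is the only line of its kind. These lines are therefore permuted by the dynamics, and periodicity forces them to be tangent to the preperiodic curve. A root separation estimate completes the proof in \S\ref{proofs}.

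Several ingredients are classical. The use of a function that is small near the relevant cusps is Runge's method, and our setting is close to its quantitative versions due to Bombieri \cite{Bom} and D\`ebes \cite{De}. The local description of preperiodic points is that of \cite{CG,Be} and \cite[\S4]{DFK}. The step from vanishing to further vanishing is an extrapolation argument as in transcendence theory. The uniqueness of a destabilizing line is a simple case of the Harder--Narasimhan formalism, used in Diophantine approximation in \cite{FW}, and the charts of \S\ref{tangents} are modeled on N\'eron's smoothening.

\subsection{Main results}
Absolute values on number fields are normalized to extend the usual ones on $\Q$, and $n_w$ is the local degree at a place $w$. For an algebraic number $c$ and a place $w$ of $\Q(c)$, put
\[\ell_w=\tfrac12\,n_w\log\max\{1,|c|_w\}.\]
Then $H(c)=\exp(2\sum_w\ell_w)$ is the height of $c$ relative to $\Q(c)$, which equals the Mahler measure of its minimal polynomial. Let $s=s(c)$ be the number of places of $\Q(c)$ that are archimedean or have $\ell_w>0$. Define
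\[\Gamma(c)=\sum_w\ell_w^2\Big/\sum_w\ell_w,\]
with $\Gamma(c)=0$ if $H(c)=1$. For example, if $c=a/b^2\in\Q$ is in lowest terms and $|c|\le1$, then $e^{\Gamma(c)}$ is a weighted geometric mean of the prime powers exactly dividing $b$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Gamma(c)\ge\frac{\log H(c)}{2s}.
\end{equation}

\begin{thm}\label{count}
Let $n\ge1$ and $\varepsilon>0$. There is a constant $C=C(n,\varepsilon)$ with the following property. Let $[K:\Q]\le n$, $c\in K$ and $s=s(c)$. If $\Gamma(c)\ge(1+\varepsilon)\log s$, then
\[\#\PrePer(f_c,K)\le(2+\varepsilon)\log_2s+C.\]
\end{thm}

\begin{thm}\label{orbit}
There is an absolute constant $A_0$, and for each $n\ge1$ a constant $C=C(n)$, with the following property. Let $[K:\Q]\le n$, $c\in K$ and $s=s(c)$. If
\[\Gamma(c)\ge\log s+A_0\log\log(3s),\]
then the orbit of every point of $\PrePer(f_c,K)$ has at most $\log_2s+A_0\log\log(3s)+C$ elements.
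\end{thm}

These hypotheses come close to holding automatically. Suppose that $K=\Q(c)$ contains a finite preperiodic point. Then every negative valuation of $c$ is even \cite[\S4]{DFK}, so $\ell_w\ge\log p$ at a bad place above $p$. At most $n$ places lie above each prime. Hence \eqref{CS} and Chebyshev's estimates give
\begin{equation}\label{automatic}
\Gamma(c)\ge\log s+\log\log(3s)-O_n(1).
\end{equation}
Thus, when $K=\Q(c)$, our threshold agrees to leading order with a lower bound that holds for every $c$ with such a point. Over $\Q$ we obtain an unconditional inequality of $abc$ type for the parameters with many preperiodic points.

\begin{cor}\label{overQ}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $c\in\Q$ have denominator $b^2$, where $b$ has $\omega$ distinct prime factors. Then
\[\#\PrePer(f_c,\Q)\le(2+\varepsilon)\log_2(\omega+1)+C\qquad\text{or}\qquad b\le H(c)^{1/2}\le\omega^{(1+\varepsilon)\omega}\le\rad(b)^{1+\varepsilon}.\]
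\end{cor}

For instance, a logarithmic bound holds whenever $b$ is squarefull. It also holds whenever the prime factors of $b$ lie in a fixed set having $O(X^{1-\eta})$ elements up to $X$, for some $\eta>0$.

\subsection{Future work}
We do not prove the Uniform Boundedness Conjecture, since our bounds grow with $s$. Nor do we answer the questions of \S\ref{background} for every $c$. If $\Gamma(c)$ is within $O(\log\log s)$ of the bound \eqref{automatic}, as happens when $|c|\le2$ and $b$ is the product of the first $\omega$ primes, then we do not improve on Theorem \ref{benedetto}. The limitation comes from Proposition \ref{extrapolation}, where a gain of $\log p$ is set against a loss of about $\log s$. Closing this gap would show that every rational cycle of $f_c$ has length $O(\log\log H(c))$ as $H(c)\to\infty$.

\section{Branches of preperiodic points}\label{branches}

Fix $n$, a field $K$ of degree at most $n$, and $c\in K$. Write $f=f_c$, $s=s(c)$ and $\Gamma=\Gamma(c)$, and let $\calP$ be the set of finite preperiodic points of $f$ in $K$. By Theorem \ref{benedetto}, we may and do assume that \emph{$s$ is sufficiently large in terms of $n$}. Constants implied by $O(\cdot)$ are absolute, and those implied by $O_n(\cdot)$ depend only on $n$. For a place $v$ of $K$, let $\C_v$ be the completion of an algebraic closure of $K_v$.

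\subsection{Large places}
Call a place $v$ of $K$ \emph{large} if it is finite with $|4c|_v>1$, or archimedean with $|c|_v>400$. In these two cases put, respectively,
\[t_v=\tfrac12\log|4c|_v,\qquad t_v=\tfrac12\log(|c|_v/400).\]
There are at most $ns$ large places. If $w$ is the place of $\Q(c)$ below $v$, put $\gamma_v=\gamma_w=n_wt_v$. Put $\gamma_w=0$ at the remaining places of $\Q(c)$, and set
\[h=\sum_{v\text{ large}}n_vt_v=[K:\Q(c)]\sum_w\gamma_w.\]
We have $0\le\ell_w-\gamma_w\le3n$, with $\ell_w=\gamma_w$ unless $w\mid2\infty$. In particular $\gamma_w^2\ge\ell_w^2-6n\ell_w$. Also $\ell_w\ge\frac12\log2$ at each finite place with $\ell_w>0$. It follows that
\begin{equation}\label{weights}
\log H(c)\ge s/2,\qquad h\ge s/4,\qquad\sum_{v\text{ large}}n_vt_v\gamma_v\ge(\Gamma-6n)h.
\end{equation}
In particular, there is at least one large place.

The standard bounds for filled Julia sets \cite[\S4.1]{DFK} give the following for $x\in\calP$. If $v$ is large, then $|2x|_v=e^{t_v}$ when $v$ is finite, and $20e^{t_v}\le|2x|_v\le60e^{t_v}$ when $v$ is archimedean. If $v$ is not large, then $|x|_v$ and $|c|_v$ are at most $400$, and are at most $1$ when $v\nmid2\infty$. Looking at a large place, we see that $0\notin\calP$ and that no cycle in $\calP$ has a root of unity as its multiplier.

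\subsection{Deformations}
Let $\delta$ be an indeterminate and put $\cc=c+\delta$. If $x\in\calP$ satisfies $f^{N}(x)=f^{l}(x)$ with $N>l$, then $x$ is a simple root of $f^N-f^l$ by the last paragraph. Hence there is a unique $\tilde x\in K[[\delta]]$ that is preperiodic for $f_\cc$ and has constant term $x$. The map $x\mapsto\tilde x$ commutes with negation and with the dynamics.

Call $B\subseteq\calP$ \emph{stable} if $f(B)\subseteq B$ and $-B=B$. For such a set put
\[\calL(B)=\Q(\cc,\ \tilde b:b\in B),\qquad d(B)=[\calL(B):\Q(\cc)].\]
We use the irreducibility of dynamical modular curves in the following form. See Bousch \cite[Ch.~3]{Bou} and Doyle \cite{Do}.

\begin{thm}[Bousch, Doyle]\label{bousch}
Let $\Pi$ be the set of preperiodic points of $f_\cc$ in an algebraic closure of the rational function field $\Q(\cc)$. Let $\Sigma\subset\Pi$ be a finite set stable under $f_\cc$ and negation. Then every injection $\Sigma\to\Pi$ commuting with $f_\cc$ is induced by an embedding of $\Q(\cc)(\Sigma)$ over $\Q(\cc)$.
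\end{thm}

\begin{lem}\label{degree}
If a stable set $B$ has $2m$ elements and contains $q$ cycles, then
\[2^{m-3q}\le d(B)\le2^m\qquad\text{and}\qquad q=O(m/\log(m+2)).\]
\end{lem}

\begin{proof}
Write $B=\{\pm b_1,\dots,\pm b_m\}$. For each $a$ there is an $a'$ with $\tilde b_a^2=\pm\tilde b_{a'}-\cc$. So the squarefree monomials in the $\tilde b_a$ span $\calL(B)$ over $\Q(\cc)$, and $d(B)\le2^m$.

For the lower bound we count the injections in Theorem \ref{bousch}. If $\Pi$ has $r$ cycles of length $l$, then $lr\ge2^{l-1}$. If $B$ has $u$ such cycles, they can be mapped to $\Pi$ in $l^ur!/(r-u)!\ge(lr/e)^u\ge2^{(l-3)u}$ ways. This determines the images of the pairs $\pm b_a$ that contain a periodic point, and each such pair contains exactly one. Each remaining pair can be mapped in two ways once its image under $f$ has been placed. Thus $d(B)\ge2^{m-3q}$.

Finally $q\le2^{l+1}+m/l$ for every $l>0$, and we take $l=\frac12\log_2(m+2)$.
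\end{proof}

\subsection{Branches at infinity}
Put
\[\chi(\tau)=\frac1{2\tau}-\frac1{4\tau^2},\qquad\text{so that}\qquad1-4\chi(\tau)=(\tau^{-1}-1)^2.\]
For $u\in\C$ let $\calG_u(z)=\lim2^{-j}\log\max\{1,|f_u^j(z)|\}$, and let $\calM$ be the Mandelbrot set. Douady and Hubbard \cite{DH} constructed a conformal isomorphism $\Phi:\C\setminus\calM\to\{|z|>1\}$ with $\Phi(u)\sim u$ at infinity and $\log|\Phi(u)|=\calG_u(u)$. The double cover $\chi$ is branched over $\infty$ and over $1/4\in\calM$, and $\chi(\infty)=0\in\calM$. Hence $\chi^{-1}(\P^1\setminus\calM)$ is a domain in $\C$, and it has a coordinate $\zeta$ identifying it with the unit disk such that
\begin{equation}\label{zeta}
\tau=\zeta/2+O(\zeta^2),\qquad\calG_{\chi}(\chi)=-2\log|\zeta|.
\end{equation}
This domain contains the disk $|\tau|<1/4$, because $\calM\subseteq\{|u|\le2\}$.

For each large $v$, choose $\tau_v\in\C_v$ with $\chi(\tau_v)=c$, and define $\tau_v(\delta)$ by
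\[\tau_v(\delta)^{-1}=1+(\tau_v^{-1}-1)\sqrt{1-4\delta/(1-4c)}.\]
Then $\chi(\tau_v(\delta))=c+\delta$. Recall that $\sqrt{1-4y}\in1+y\Z[[y]]$. So $\tau_v(\delta)$ is analytic for $|\delta|_v<1$, and there
\begin{equation}\label{tausize}
|\tau_v(\delta)|_v=e^{-t_v}\quad(v\text{ finite}),\qquad\tfrac1{60}e^{-t_v}\le|\tau_v(\delta)|_v\le\tfrac1{20}e^{-t_v}\quad(v\text{ archimedean}).
\end{equation}

\begin{lem}\label{branch}
Every preperiodic point of $f_{\chi(\tau)}$ over $\Q(\tau)$ has the form $Y/2$ with $Y\in\pm\tau^{-1}+\Z[[\tau]]$. Each such $Y$ continues to a holomorphic function without zeros on $0<|\zeta|<1$. For every $x\in\calP$ and every large $v$, exactly one of these series satisfies $Y(\tau_v(\delta))=2\tilde x$.
\end{lem}

We call this series the \emph{branch} of $x$ at $v$.

\begin{proof}
The substitution $z=(1+2y)/(2\tau)$ conjugates $f_{\chi(\tau)}$ to $y\mapsto(y^2+y)/\tau$. For $N>l$ consider the system
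\[y_i^2+y_i=\tau y_{i+1}\quad(0\le i<N),\qquad y_N=y_l.\]
Modulo $\tau$ it has $2^N$ solutions, each with Jacobian $\pm1$. By Hensel's lemma it has $2^N$ solutions in $\Z[[\tau]]$. Each is determined by $y_0$, so they account for all the roots of $f_\chi^N-f_\chi^l$.

For a complex parameter outside $\calM$, the point $0$ escapes and all cycles are repelling, so these roots are simple and nonzero. They therefore continue along every path in $0<|\zeta|<1$. They are single valued there because they are single valued near $0$.

Finally, specialize the factorization of $f_\chi^N-f_\chi^l$ at $\tau=\tau_v(\delta)$ and use the uniqueness of $\tilde x$. The series $Y$ is unique because it is determined by its germ at $\tau_v$.
\end{proof}

\begin{lem}\label{expansion}
There is an absolute constant $A_1\ge1$ with the following property. If $\kappa\ge2$ and $\calG_u(u)=2/\kappa$, then $|(f_u^j)'(x)|\ge\kappa^{-A_1}$ for all $j\ge0$ and all $x$ in the filled Julia set $\mathcal K_u$ of $f_u$.
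\end{lem}

\begin{proof}
The set of $(u,z)$ with $\calG_u(u)\le1$ and $\calG_u(z)\le1$ is compact. So there are absolute constants $R,a\ge1$ such that, within distance $1$ of $\mathcal K_u$, we have $\calG_u\le R$ and the map $f_u$ multiplies the distance to $\mathcal K_u$ by at most $2^a$. Since $\calG_u\circ f_u=2\calG_u$, we get $\calG_u\le2^{-N}R$ within distance $2^{-aN}$ of $\mathcal K_u$. Thus $\calG_u<2/\kappa$ on a disk of radius $\kappa^{-O(1)}$ about $f_u^j(x)$.

This disk contains no critical value of $f_u^j$. The inverse branch taking $f_u^j(x)$ to $x$ is therefore defined on it, and takes values in the bounded set $\{\calG_u\le1\}$. Cauchy's estimate gives the result.
\end{proof}

\section{Auxiliary polynomials}\label{auxiliary}

Put $\nu=s(\log s)^9$, and fix a stable set $B=\{\pm b_1,\dots,\pm b_m\}$ with $d(B)<\nu$. The empty set is allowed. Define
\[D=\lceil\nu/d(B)\rceil,\qquad k=\lceil\log_2D\rceil,\qquad\kappa=m+k+1.\]
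If $B$ contains $q$ cycles, Lemma \ref{degree} gives
\begin{equation}\label{kappa}
d(B)\,2^k\le4\nu,\qquad\log_2\nu\le\kappa\le\log_2\nu+3q+3=(1+o(1))\log_2s,
\end{equation}
where $o(1)$ tends to $0$ as $s\to\infty$, uniformly in $B$. Both main theorems will follow from the next statement, whose proof ends in \S\ref{proofs}.

\begin{thm}\label{key}
There is an absolute constant $A$ such that, if $\Gamma\ge\kappa\log2+A\log\kappa$, then $[\calL(B)(\tilde x):\Q(\cc)]<\nu$ for every $x\in\calP$.
\end{thm}

\subsection{Construction}
Call a polynomial $g\in\Z[U_1,\dots,U_m,W_0,\dots,W_k]$ \emph{small} if it has degree at most $1$ in each variable and all its coefficients are $0$ or $\pm1$. We attach to it the polynomial
\[g[X]=g\bigl(2\tilde b_1,\dots,2\tilde b_m,\,2X,\,2f_\cc(X),\dots,2f_\cc^k(X)\bigr)\in\calL(B)[X].\]
Given $x\in\calP$, write
\[g[\tilde x+z]=\sum_{\alpha,i\ge0}a_{\alpha,i}\,z^\alpha\delta^i\in K[[\delta]][z].\]

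Let $v$ be large, and let $Y_j$ be the branch of $f^j(x)$ at $v$. Define $Z_0=z$ and $Z_{j+1}=Y_jZ_j+Z_j^2$, so that $2f_\chi^j(Y_0/2+z)=Y_j+2Z_j$. In $g$, substitute the branch of $b_a$ for $U_a$, and $Y_j+2Z_j$ for $W_j$. The result is $\sum_\alpha G_{v,\alpha}(\tau)z^\alpha$, where $G_{v,\alpha}\in\Z((\tau))$ and
\begin{equation}\label{link}
G_{v,\alpha}(\tau_v(\delta))=\sum_ia_{\alpha,i}\,\delta^i.
\end{equation}
We write $\ord G_{v,\alpha}$ for the order of this series at $\tau=0$.

\begin{lem}\label{trivial}
Let $g$ be small, $x\in\calP$, and $v$ large.
\begin{enumerate}
\item We have $\ord G_{v,\alpha}\ge-\kappa(\alpha+1)$, and $|G_{v,\alpha}|\le27^{\kappa(\alpha+1)}$ on the complex circle $|\tau|=1/20$.
\item If $v$ is finite, then $|a_{\alpha,i}|_v\le\exp(-t_v\ord G_{v,\alpha})$. If $v$ is archimedean, the same holds with an extra factor $81^{\kappa(\alpha+1)}$.
\end{enumerate}
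\end{lem}

\begin{proof}
Putting $z=\tau^kz'$ gives $Z_j\in\tau^{k-j}\Z[[\tau]][z']$ for $j\le k$, which proves the bound on the order. On $|\tau|=1/20$ we have $|\chi|\le110$, so every branch has modulus at most $22$. If also $|z|\le27^{-k}$, then $|Z_j|\le1$ for $j\le k$, and $g$ has modulus at most $25^\kappa$. Cauchy's estimate completes the proof of (1).

For (2), apply Cauchy's estimate to \eqref{link} on $|\delta|_v<1$ and use \eqref{tausize}. In the archimedean case, use also the bound $|G_{v,\alpha}|\le27^{\kappa(\alpha+1)}|20\tau|^{\ord G_{v,\alpha}}$ for $0<|\tau|\le1/20$, which follows from (1) and the maximum principle.
\end{proof}

We say that a small polynomial $g$ is \emph{auxiliary at $x$} if $g[X]\ne0$ and $\ord G_{v,\alpha}\ge\kappa^3$ for all large $v$ and all $\alpha\le\kappa$.

\begin{lem}\label{siegel}
For every $x\in\calP$ there are small polynomials $g$ and $g^*$ such that:
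\begin{enumerate}
\item $g$ is auxiliary at $x$, and $g[X]$ has degree less than $D$;
\item $g^*[X]=g[f_\cc(X)]$, and $g^*$ is auxiliary at every $x'\in\calP$ with $f(x')=x$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $d(B)$ squarefree monomials in the $U_a$ whose values form a basis of $\calL(B)$ over $\Q(\cc)$. Multiply them by the $D$ monomials $\prod_{j\in I}W_j$ with $\sum_{j\in I}2^j<D$. We obtain at least $\nu$ monomials, none involving $W_k$. Their images in $\calL(B)[X]$ have degree less than $D$ and are linearly independent over $\Q$.

For each sum of a subset of these monomials, record the coefficients of $\tau^j$ in $G_{v,\alpha}$, for $v$ large, $\alpha\le\kappa$ and $j<2\kappa^3$. By Lemma \ref{trivial}(1), these are $O(ns\kappa^4)$ integers of size $e^{O(\kappa^3)}$. So there are $e^{O(ns\kappa^7)}<2^\nu$ possible records, and two subsets have the same one. Their difference $g$ satisfies (1), and even has $\ord G_{v,\alpha}\ge2\kappa^3$ for $\alpha\le\kappa$.

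Let $g^*$ be obtained from $g$ by replacing each $W_j$ with $W_{j+1}$. Its expansion at $x'$ is obtained from that of $g$ at $x$ by the substitution $z\mapsto Yz+z^2$, where $Y$ is the branch of $x'$. For $\alpha\le\kappa$, the coefficient of $z^\alpha$ then has order at least $2\kappa^3-\kappa$. This proves (2).
\end{proof}

\subsection{Extrapolation}
Put
\[\lambda=\log2+1/\kappa,\qquad\Lambda_v=(1-1/\kappa)\gamma_v/\lambda.\]

\begin{prop}\label{extrapolation}
There is an absolute constant $A_2$ such that the following holds with $k'=k+A_2\log\kappa$. Let $g$ be auxiliary at $x$, and suppose that $a_{\alpha,i'}=0$ for all $i'<i$. Then for every large $v$,
\[\ord G_{v,\alpha}\ge i\Lambda_v-\alpha k'.\]
\end{prop}

\begin{proof}
We may assume that $G=G_{v,\alpha}$ is nonzero, with leading term $a\tau^N$. We work on the circle $|\zeta|=e^{-1/\kappa}$, where $\calG_\chi(\chi)=2/\kappa$ and all branches are bounded by an absolute constant.

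Put $P_j=Y_0\cdots Y_{j-1}$, the derivative of $f_\chi^j$ at $Y_0/2$. Lemma \ref{expansion} gives $|Y_j|\ge\kappa^{-A_1}$ and $|P_j|\le\kappa^{A_1}|P_k|$ for $j\le k$. Suppose that $|z|\le\kappa^{-2A_1-1}/(3|P_k|)$. Induction on $j$ shows that
\[|Z_j|\le(1+1/\kappa)^j|P_j||z|\le\kappa^{-A_1-1}\le|Y_j|/\kappa\qquad(j\le k).\]
So all arguments of $g$ are $O(1)$, and Cauchy's estimate in $z$ gives
\[\log|G|\le\alpha\log|P_k|+O(\alpha\log\kappa+\kappa)\]
on the circle. By Lemma \ref{branch} and \eqref{zeta}, the function $\zeta Y_j$ is holomorphic without zeros on the unit disk, with value $\pm2$ at $0$. So $\log|P_k|$ has mean exactly $k\lambda$ on the circle. Jensen's formula for $\zeta^{-N}G$ now yields
\begin{equation}\label{jensen}
\log|a|+\sum_{\zeta_0}\log\frac{e^{-1/\kappa}}{|\zeta_0|}\le N\lambda+\alpha k\lambda+O(\alpha\log\kappa+\kappa),
\end{equation}
where $\zeta_0$ runs over the zeros of $G$ with $0<|\zeta_0|<e^{-1/\kappa}$, counted with multiplicity.

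We claim that the left side of \eqref{jensen} is at least $i\gamma_v$. By \eqref{link}, $G$ vanishes to order at least $i$ at $\tau_v$. Since $G$ has integer coefficients, it does so at every conjugate of $\tau_v$ over the completion of $\Q$ at $v$. There are at least $n_w$ conjugates, because $c=\chi(\tau_v)$. If $v\mid p$, then $\tau^{-N}G\in\Z_p[[\tau]]$ has at least $in_w$ zeros of absolute value $e^{-t_v}$. Hence $|a|_p\le e^{-i\gamma_v}$, and the nonzero integer $a$ satisfies $\log|a|\ge i\gamma_v$. If $v$ is archimedean, then $\calG_c(c)\ge\log(|c|_v/2)$. By \eqref{zeta}, each of these $in_w$ zeros contributes at least $t_v$ to the sum, and $|a|\ge1$. This proves the claim.

Consequently there is an absolute constant $A'$ such that
\[N\ge i\gamma_v/\lambda-\alpha(k+A'\log\kappa)-A'\kappa.\]
We must remove the last term, and we take $A_2=2A'$. If $\alpha>\kappa$, that term is absorbed by the passage to $k'$. If $i\gamma_v/\lambda\ge A'\kappa^2$, it is absorbed by the factor $1-1/\kappa$ in $\Lambda_v$. In the remaining case $N\ge\kappa^3\ge A'\kappa^2\ge i\Lambda_v$, because $g$ is auxiliary.
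\end{proof}

From now on we assume the hypothesis of Theorem \ref{key}, with $A=A_2+1$. By \eqref{weights}, the average of $\Lambda_v$ with weights $n_vt_v$ is at least $\kappa+A\log\kappa-O_n(1)$. Since $k'+m\le\kappa+A_2\log\kappa$, we have
\begin{equation}\label{margin}
\sum_{v\text{ large}}n_vt_v(\Lambda_v-k'-m)\ge2h.
\end{equation}
This is the only use of the hypothesis on $\Gamma$.

\section{Tangent directions of small height}\label{tangents}

\subsection{Leading forms}
Let $g$ be auxiliary at $x$. We blow up repeatedly along the curve $z=0$, using the coordinates $z_j=z/\delta^j$. Put $g^{(0)}=g[\tilde x+z]$. Given $g^{(j)}\in K[[\delta,z_j]]$, let $F_j$ be its homogeneous part of lowest degree and let $r_j=\deg F_j$. Substitute $z_j=\delta z_{j+1}$ and put
\[g^{(j+1)}=g^{(j)}/\delta^{r_j}\in K[[\delta]][z_{j+1}].\]
Modulo $\delta$ we have $g^{(j+1)}\equiv F_j(1,z_{j+1})\ne0$. Hence $r_{j+1}\le r_j$, and $r_{j+1}\ge1$ if $z_j$ divides $F_j$.

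Let $V_j=K\delta\oplus Kz_j$. By a \emph{norm} on $V_j\otimes\C_v$ we mean a Hermitian norm if $v$ is archimedean, and a weighted maximum norm in some basis if $v$ is finite. It induces a norm on $\bigwedge^2$, with $\|L\wedge L'\|\le\|L\|\,\|L'\|$. It also induces a norm on binary forms. For finite $v$ this is the weighted Gauss norm, which is multiplicative. For archimedean $v$ it is the supremum on the unit ball, with an orthonormal basis taken as coordinates. In that case $\prod_{a=1}^r\|L_a\|\le2^r\|L_1\cdots L_r\|$, by comparison with the Mahler measure.

\subsection{Local norms}
Put $\sigma_v=2$ if $v$ is archimedean and not large, and $\sigma_v=1$ otherwise.

\begin{prop}\label{norms}
Let $x\in\calP$. There are norms $\|\cdot\|_{j,v}$ on $V_j\otimes\C_v$, for $j\ge0$ and all places $v$, with the following properties.
\begin{enumerate}
\item For all but finitely many $v$, the basis $\delta,z_j$ is orthonormal.
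\item For all $j$ and $v$,
\[\|\delta\wedge z_{j+1}\|_{j+1,v}=\frac{\|z_j\|_{j,v}}{\sigma_v},\qquad\|\delta\|_{j+1,v}=\frac{\|\delta\wedge z_j\|_{j,v}}{\sigma_v\|z_j\|_{j,v}}.\]
\item If $g$ is auxiliary at $x$, then
\[\|F_j\|_{j,v}\prod_{i<j}\|\delta\|_{i+1,v}^{r_i}\le M_v,\]
where $M_v=1$ if $v\nmid2\infty$, and $M_v=e^{O(\kappa)}$ otherwise.
\item Both $\sum_vn_v\log\|\delta\wedge z_0\|_{0,v}$ and $\sum_vn_v\log\|\delta\|_{0,v}$ are at least $h$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Case 1:} $v$ is large. Put $C_v=1$ if $v$ is finite and $C_v=2\cdot81^\kappa$ if $v$ is archimedean. Declare $\delta$ and $z_j$ orthogonal, with
\[\|\delta\|_{j,v}=e^{t_v\Lambda_v},\qquad\|z_j\|_{j,v}=C_v^{-1}e^{-t_v(k'+j\Lambda_v)}.\]
Then (2) is immediate. The nonzero terms of $F_j$ have the form $a_{\alpha,i}\,\delta^{r_j-\alpha}z_j^\alpha$, where $i+j\alpha=r_0+\dots+r_j-\alpha$ and $a_{\alpha,i'}=0$ for $i'<i$. Such a term contributes at most
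\[|a_{\alpha,i}|_v\,e^{t_v(i\Lambda_v-\alpha k')}\,C_v^{-\alpha}\]
to the left side of (3). By Lemma \ref{trivial}(2) and Proposition \ref{extrapolation}, this is at most $1$ if $v$ is finite, and at most $81^\kappa2^{-\alpha}$ if $v$ is archimedean. This proves (3).

\smallskip
{\bf Case 2:} $v$ is not large. We construct, for each $j$, generators $\xi,\eta$ of the maximal ideal of $\C_v[[\delta,z_j]]$. We then declare their linear parts $d\xi,d\eta$ to be orthonormal. The construction will ensure the following.
\begin{quote}
$(*_j)$ For each auxiliary $g$ there is a unit $u\in\C_v[[\delta,z_j]]$, with $|u(0)|_v=\prod_{i<j}\|\delta\|_{i+1,v}^{r_i}$, such that the expansion of $ug^{(j)}$ in $\xi,\eta$ converges on the open unit ball and is bounded there by $M_v$.
\end{quote}
By Cauchy's estimate, $(*_j)$ implies (3).

We start with $j=0$. Put $\beta_0=\delta$ and $\beta_a=\tilde b_a-b_a$. If $f(b_a)=\pm b_{a'}$, then
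\begin{equation}\label{system}
\beta_0+2b_a\beta_a\mp\beta_{a'}+\beta_a^2=0\qquad(1\le a\le m).
\end{equation}
The linear part of this system is an $m\times(m+1)$ matrix with at most three nonzero entries in each row. Let $J_a$ be the minor obtained by deleting column $a$, with $J_0=1$ if $m=0$. At a large place $v'$, the matrix defining $J_0$ is strictly diagonally dominant. Hence $J_0\ne0$. Also $\log|J_0|_{v'}\le mt_{v'}$, up to an error $O(m)$ if $v'$ is archimedean. By the product formula,
\begin{equation}\label{jacobian}
\sum_{v\text{ not large}}n_v\log|J_0|_v\ge-mh-O_n(\kappa).
\end{equation}

Return to the given place $v$. Choose $a_0$ so that $|J_{a_0}|_v$ is maximal, taking $a_0=0$ if possible. Let $\rho=1$ if $v\nmid2\infty$. Otherwise let $\rho\in\Q$ satisfy $\log|\rho|_v=-A''\kappa+O(1)$, where $A''$ is a sufficiently large absolute constant. Substitute $\beta_a=\rho J_{a_0}\beta_a'$ for $0\le a\le m$, and put $\xi=\beta'_{a_0}$. By Cramer's rule, \eqref{system} becomes
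\[\beta_a'=\pm(J_a/J_{a_0})\,\xi+\rho\,Q_a(\beta')\qquad(a\ne a_0),\]
where the $Q_a$ are quadratic forms whose coefficients are, up to sign, minors of size $m-1$. These coefficients are integral if $v\nmid2\infty$, and have size $e^{O(m)}$ otherwise. Successive substitution therefore gives the $\beta_a'$ as power series in $\xi$. They have integral coefficients if $v$ is finite, and are bounded by $2$ on $|\xi|<1$ if $v$ is archimedean. Moreover $\delta=\pm\rho J_0\,\xi+O(\xi^2)$.

Define $\eta$ by $\tilde x+z=x+\rho\eta$. Then $\xi,\eta$ generate the maximal ideal, and
\begin{equation}\label{level0}
\|\delta\|_{0,v}=|\rho J_0|_v,\qquad\|\delta\wedge z_0\|_{0,v}=|\rho^2J_0|_v.
\end{equation}
If $v\nmid2\infty$, all arguments of $g$ are integral power series in $\xi,\eta$. If $v\mid2\infty$, the choice of $\rho$ ensures that on the unit ball each $\tilde b_a$ stays within distance $1$ of $b_a$, and $f_\cc^i(x+\rho\eta)$ stays within distance $1$ of $f^i(x)$ for $i\le k$. In either case $(*_0)$ holds with $u=1$.

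Now suppose that $\xi,\eta$ have been constructed at level $j$. After an isometric linear change of coordinates, we may assume that
\[d\xi=\theta\,\delta+\theta'z_j,\qquad d\eta=\psi\,z_j,\qquad\theta\psi\ne0.\]
Then $\|z_j\|_{j,v}=|\psi|_v^{-1}$ and $\|\delta\wedge z_j\|_{j,v}=|\theta\psi|_v^{-1}$. In $\C_v[[\delta,z_{j+1}]]$, the element $\xi/\delta$ is a unit with constant term $\theta$. Put
\[\xi'=\sigma_v\xi,\qquad\eta'=\eta/\xi.\]
Then $d\xi'=\sigma_v\theta\,\delta$, and $d\eta'$ equals $(\psi/\theta)z_{j+1}$ plus a multiple of $\delta$. So $\xi',\eta'$ generate the maximal ideal at level $j+1$, and (2) holds.

If $|\xi'|_v,|\eta'|_v<1$, then the point $(\xi,\eta)$ has norm at most $|\xi'|_v$. As $ug^{(j)}$ vanishes to order $r_j$ at the origin, the Schwarz lemma shows that
\[ug^{(j)}/\xi'^{\,r_j}=u\,(\delta/\xi')^{r_j}\,g^{(j+1)}\]
is bounded by $M_v$ there. The constant term of $\delta/\xi'$ has absolute value $\|\delta\|_{j+1,v}$. This proves $(*_{j+1})$.

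\smallskip
It remains to check (1) and (4). Let $v$ be a place, not large and not dividing $2\infty$, at which $J_0$ is a unit and $\tilde x$ has integral coefficients. All but finitely many places are of this kind, by Hensel's lemma. By induction on $j$, the coordinates $\xi,\eta$ then differ from $\delta,z_j$ by an invertible substitution with integral coefficients. This gives (1). Finally, (4) follows from \eqref{margin}, \eqref{jacobian} and \eqref{level0}, which show that both sums are at least $2h-O_n(\kappa)$.
\end{proof}

\subsection{The destabilizing line}
Let $L$ be a nonzero element of $V_j\otimes K'$, where $K'/K$ is finite. Define its height by
\[\hh_j(L)=\sum_vn_v\,\frac1{[K':K]}\sum_{\iota:K'\hookrightarrow\C_v}\log\|\iota L\|_{j,v},\]
where $\iota$ runs over the $K$-embeddings. The height does not depend on $K'$ and is unchanged by scaling $L$. Put
\[\Delta_j=\sum_vn_v\log\|\delta\wedge z_j\|_{j,v},\qquad\epsilon=\sum_vn_v\log\sigma_v\in[0,n].\]
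The functions $\hh_j$ and the numbers $\Delta_j$ depend on $x$, but not on the choice of an auxiliary polynomial. By the product formula,
\begin{equation}\label{twolines}
\hh_j(L)+\hh_j(L')\ge\Delta_j\qquad\text{if $L$ and $L'$ are not proportional.}
\end{equation}
Parts (2) and (4) of Proposition \ref{norms} give
\begin{equation}\label{recursion}
\Delta_{j+1}=\hh_j(z_j)-\epsilon,\qquad\hh_{j+1}(\delta)=\Delta_j-\Delta_{j+1}-2\epsilon,\qquad\Delta_0\ge h,\qquad\hh_0(\delta)\ge h.
\end{equation}
Put $j_0=\lfloor(\log s)^{11}\rfloor$.

\begin{thm}\label{tangency}
Let $0\le j\le j_0$. For every $x\in\calP$ we have $\Delta_{j+1}\le\Delta_j-h/2$, and $z_j$ divides $F_j$ for every $g$ auxiliary at $x$.
\end{thm}

\begin{proof}
We use induction on $j$, for all $x\in\calP$ simultaneously. Assume the statement for all indices less than $j$. By \eqref{recursion} we then have
\begin{equation}\label{induction}
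\Delta_j\le\Delta_0,\qquad\hh_i(\delta)>h/4\quad(0\le i\le j).
\end{equation}

Let $g$ be auxiliary at $x$; such a $g$ exists by Lemma \ref{siegel}. We first check that $r_j\ge1$. For $j\ge1$ this follows from the induction hypothesis. If $r_0$ were $0$, then $F_0=a_{0,0}$ would be nonzero. Lemma \ref{trivial}(2) at the large places, and Proposition \ref{norms}(3) at the others, would give $\sum_vn_v\log|a_{0,0}|_v\le-\kappa^3h+O_n(\kappa)<0$. This contradicts the product formula.

Factor $F_j$ into linear forms $L_1,\dots,L_{r_j}$ over $\overline K$. Sum Proposition \ref{norms}(3) over all places, and use $r_i\ge r_j$, \eqref{induction} and \eqref{recursion}. We obtain
\[\frac1{r_j}\sum_a\hh_j(L_a)\le-\sum_{i<j}\hh_{i+1}(\delta)+O_n(\kappa)=\Delta_j-\Delta_0+O_n(\kappa+j).\]
The error term is at most $h/4$, because $h\ge s/4$. Since $\Delta_j\le\Delta_0$ and $\Delta_0\ge h$, it follows that
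\begin{equation}\label{average}
\frac1{r_j}\sum_a\hh_j(L_a)\le\Delta_j-\Delta_0+\frac h4<\frac{\Delta_j}2.
\end{equation}

Let $L_x$ be a factor of least height, and write $\hh_j(L_x)=\Delta_j/2-\mu$ with $\mu>0$. By \eqref{twolines}, every linear form not proportional to $L_x$ has height at least $\Delta_j/2+\mu$. This has two consequences. First, $L_x$ spans the only line of height less than $\Delta_j/2$, so this line is independent of $g$. Second, by \eqref{average}, $L_x$ divides $F_j$ with multiplicity greater than $r_j/2$. Thus the line can be recognized from $F_j$ alone, without reference to the norms.

By \eqref{average} we have $\hh_j(L_x)\le h/4$. So $L_x$ is not proportional to $\delta$, by \eqref{induction}, and we may write
\[L_x=z_j-\phi(x)\,\delta,\qquad\phi(x)\in\overline K.\]

Now apply Lemma \ref{siegel} at $f(x)$. It gives $g$ auxiliary at $f(x)$ and $g^*$ auxiliary at $x$, with
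\[g^*[\tilde x+z]=g[f_\cc(\tilde x)+z(2\tilde x+z)].\]
At level $i$, the substitution $z\mapsto z(2\tilde x+z)$ reads $z_i\mapsto z_i(2\tilde x+\delta^iz_i)$. As $x\ne0$, this is an automorphism of $K[[\delta,z_i]]$ fixing $\delta$, with linear part $z_i\mapsto2xz_i$. So $g$ and $g^*$ have the same multiplicities $r_i$. If $F_j(\delta,z_j)$ is the leading form of $g$ at $f(x)$, then that of $g^*$ at $x$ is $F_j(\delta,2xz_j)$. Comparing the factors of multiplicity greater than $r_j/2$ gives
\[\phi(f(x))=2x\,\phi(x)\qquad\text{for all }x\in\calP.\]
No cycle in $\calP$ has multiplier $1$, so $\phi$ vanishes at the periodic points. Since $0\notin\calP$, it vanishes on all of $\calP$.

Therefore $L_x=z_j$, and $z_j$ divides $F_j$. Finally, \eqref{recursion} and \eqref{average} give $\Delta_{j+1}\le\hh_j(z_j)\le\Delta_j-3h/4$.
\end{proof}

Let $\Omega$ be an algebraic closure of $K((\delta))$, with its valuation $\ord_\delta$.

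\begin{cor}\label{closeroot}
If $g$ is auxiliary at $x$, then $g[X]$ has a root $y\in\Omega$ with $\ord_\delta(y-\tilde x)>j_0$.
\end{cor}

\begin{proof}
Modulo $\delta$, the polynomial $g^{(j_0)}\in K[[\delta]][z_{j_0}]$ is nonzero and vanishes at $z_{j_0}=0$. By its Newton polygon, it has a root with $\ord_\delta z_{j_0}>0$. Take $y=\tilde x+\delta^{j_0}z_{j_0}$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Separation of roots}

\begin{lem}\label{separation}
Let $g_1,g_2$ be small polynomials with $P=g_1[X]\,g_2[X]\ne0$. If $y,y'\in\Omega$ are distinct roots of $P$ of nonnegative valuation, then $\ord_\delta(y-y')<j_0$.
\end{lem}

\begin{proof}
Let $P$ have degree $N<2^{k+2}$ and leading coefficient $a$. Let $y_1,\dots,y_r$ be its distinct roots, with multiplicities $\mu_1,\dots,\mu_r$, and put
\[S=a^{2r-1}\mu_1\cdots\mu_r\prod_{i<i'}(y_i-y_{i'})^2\ne0.\]
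Since $P\in K[[\delta]][X]$, Gauss's lemma gives $|a|\prod_i\max\{1,|y_i|\}\le1$ for the $\delta$-adic absolute value. Hence
\begin{equation}\label{ordS}
\ord_\delta S\ge2\ord_\delta(y-y').
\end{equation}

Up to sign, $S$ is a principal subresultant coefficient of $P$ and $P'$ \cite[Ch.~4]{BPR}. Precisely, it is the determinant of the map $(T_1,T_2)\mapsto T_1P+T_2P'$. The source consists of the pairs with $\deg T_1<r-1$ and $\deg T_2<r$. The target is the space of polynomials of degree at most $N+r-2$, modulo those of degree less than $N-r$.

We compute this determinant in the basis $e_I=\prod_{i\in I}f_\cc^i(X)$, where $I$ runs over finite sets of nonnegative integers. This does not change its value, because $e_I$ is monic of degree $\sum_{i\in I}2^i$. For the sets $I$ occurring in the source, $e_IP$ and $e_IP'$ are integer polynomials in the $\tilde b_a$ and the $f_\cc^i(X)$. They have degree $O(\kappa)$, and the absolute values of their coefficients have sum $e^{O(\kappa)}$. The relation $f_\cc^i(X)^2=f_\cc^{i+1}(X)-\cc$ replaces a monomial by two of lower degree. So each entry of the matrix is an integer polynomial in $\cc$ and the $\tilde b_a$ satisfying bounds of the same shape. The matrix has size $2r-1<2^{k+3}$.

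The $\tilde b_a$ are integral over $\Z[\cc]$. So the norm of $S$ from $\calL(B)$ to $\Q(\cc)$ is a nonzero polynomial $R(\cc)\in\Z[\cc]$, and $\ord_\delta R(\cc)\ge\ord_\delta S$. At a complex parameter of modulus $1$, all preperiodic points have modulus at most $2$. Hadamard's inequality and \eqref{kappa} therefore give
\[\log|R|\le O(\kappa\,2^kd(B))=O(\kappa\nu)\]
on the unit circle. On the other hand, $R$ is divisible over $\Z$ by the minimal polynomial of $c$ raised to the power $\ord_\delta R(\cc)$. Comparing Mahler measures and using \eqref{weights}, we find
\[\ord_\delta R(\cc)=O\bigl(\kappa\nu/\log H(c)\bigr)=O\bigl((\log s)^{10}\bigr).\]
The lemma now follows from \eqref{ordS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $x\in\calP$. By Lemma \ref{separation}, the root given by Corollary \ref{closeroot} is unique, and is the same for all polynomials auxiliary at $x$. Call it $y_x$.

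Apply Lemma \ref{siegel} at $f(x)$ to obtain $g$ and $g^*$. Since $y_x$ is a root of $g^*[X]=g[f_\cc(X)]$, the element $f_\cc(y_x)$ is a root of $g[X]$. It agrees with $f_\cc(\tilde x)$ to order greater than $j_0$. Hence
\[y_{f(x)}=f_\cc(y_x)\qquad\text{for all }x\in\calP.\]
If $f^N(x)=f^l(x)$ with $N>l$, it follows that $y_x$ is a root of $f_\cc^N-f_\cc^l$. It reduces to the simple root $x$ of $f^N-f^l$, so $y_x=\tilde x$.

Thus $\tilde x$ is a root of every polynomial auxiliary at $x$. By Lemma \ref{siegel}(1), its degree over $\calL(B)$ is at most $D-1<\nu/d(B)$.
\end{proof}

\subsection{Counting points}

\begin{proof}[Proof of Theorem \ref{count}]
By Theorem \ref{benedetto} we may assume that $s$ is large in terms of $n$ and $\varepsilon$. Let $B$ be maximal among the stable sets with $d(B)<\nu$. By \eqref{kappa},
\[\kappa\log2+A\log\kappa=(1+o(1))\log s\le\Gamma,\]
so Theorem \ref{key} applies. Given $x\in\calP$, let $B'$ be the smallest stable set containing $B$ and $x$. Then $\calL(B')=\calL(B)(\tilde x)$, so $d(B')<\nu$, and $B'=B$ by maximality. Hence $B=\calP$, and
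\[\#\PrePer(f_c,K)=2m+1\le2\kappa=(2+o(1))\log_2s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Again we may assume that $s$ is large. Take $B=\emptyset$. Then $\kappa\le\log_2\nu+3$, so the hypothesis of Theorem \ref{key} holds if $A_0\ge A+13$.

Let the orbit of $x\in\calP$ have $N$ elements, and let $B'$ be the smallest stable set containing $x$. The orbit contains at most one pair of opposite points, since at most one of its points has two preimages in it. So $B'$ has at least $2(N-1)$ elements and exactly one cycle. Lemma \ref{degree} and Theorem \ref{key} give $2^{N-4}\le d(B')<\nu$. Therefore $N\le\log_2s+9\log_2\log s+4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{overQ}]
Here $s=\omega+1$. If the first alternative fails with $C$ large enough, then $\omega$ is large by Theorem \ref{benedetto}, and $\Gamma(c)<(1+\varepsilon/2)\log s$ by Theorem \ref{count}. By \eqref{CS},
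\[\log b\le\tfrac12\log H(c)\le s\,\Gamma(c)\le(1+\varepsilon)\,\omega\log\omega.\]
Finally, $\rad(b)$ is at least the product of the first $\omega$ primes, which exceeds $\omega^\omega$ for large $\omega$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.
\bibitem{Be} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. 608 (2007), 123--153.
\bibitem{Bom} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. 105 (1983), 295--308.
\bibitem{Bou} T. Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, 1992.
\bibitem{CG} G. S. Call and S. W. Goldstine, \emph{Canonical heights on projective space}, J. Number Theory 63 (1997), 211--243.
\bibitem{De} P. D\`ebes, \emph{$G$-fonctions et th\'eor\`eme d'irr\'eductibilit\'e de Hilbert}, Acta Arith. 47 (1986), 371--402.
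\bibitem{DH} A. Douady and J. H. Hubbard, \emph{It\'eration des polyn\^omes quadratiques complexes}, C. R. Acad. Sci. Paris S\'er. I 294 (1982), 123--126.
\bibitem{Do} J. R. Doyle, \emph{Dynamical modular curves for quadratic polynomial maps}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1707.02257.
\bibitem{DFK} J. R. Doyle, X. Faber and D. Krumm, \emph{Preperiodic points for quadratic polynomials over quadratic fields}, New York J. Math. 20 (2014); arXiv:1309.6401.
\bibitem{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. 156 (2020), 733--743.
\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.
\bibitem{FPS} E. V. Flynn, B. Poonen and E. F. Schaefer, \emph{Cycles of quadratic polynomials and rational points on a genus-2 curve}, Duke Math. J. 90 (1997), 435--463.
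\bibitem{JX} Z. Ji and J. Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.
\bibitem{Lo} N. R. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture}, Invent. Math. 225 (2021), 1--44.
\bibitem{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.
\bibitem{Po} B. Poonen, \emph{The classification of rational preperiodic points of quadratic polynomials over $\Q$: a refined conjecture}, Math. Z. 228 (1998), 11--29.
\bibitem{Zh} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.
\end{thebibliography}

\end{document}
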